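# Rational equivalence of zero-cycles on singular surfaces is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that no algorithm decides whether a zero-cycle on a singular complex projective surface is rationally equivalent to zero in the sense of Levine and Weibel. The surfaces can be taken rational and defined over $\mathbb Q(t)$. On affine surfaces, it is likewise undecidable whether a finite set of smooth points is a complete intersection, and whether a vector bundle of rank two is trivial, or stably trivial.

---

Let $X$ be an integral quasi-projective variety over an algebraically closed field. Its Chow group $\mathrm{CH}_0(X)$ in the sense of Levine and Weibel [10] is the group of zero-cycles on the smooth locus, modulo divisors of functions on curves that are Cartier relative to the singular locus. It is the usual Chow group if $X$ is smooth, and it has a cycle map to $K_0(X)$. We consider the problem of deciding, from equations for $X$ and a zero-cycle $z$, whether $z$ vanishes in $\mathrm{CH}_0(X)$.

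For projective curves this is linear algebra, since a line bundle of degree zero is trivial exactly when it has a nonzero section. In higher dimension there are algorithms for cycles modulo homological or numerical equivalence, some of them conditional on the Hodge or Tate conjecture [19], [17]. Over $\overline{\mathbb Q}$, the Bloch–Beilinson conjecture and its extension to singular projective varieties predict that a zero-cycle is detected by its degree and its Albanese image (see [21]). Undecidability is known for nonlinear problems, such as the existence of points over function fields [4] or of automorphisms with a prescribed property [16]. As far as we know, the decision problem for rational equivalence in codimension at least two has remained open. We show that it is unsolvable already for surfaces whose equations involve one transcendental number.

**0.1. Theorem.** *Let $k=\mathbb Q(t)$. From a polynomial $q$ with integer coefficients one can compute a geometrically integral rational projective surface $\overline X$ over $k$, and a zero-cycle $z$ of degree zero on its smooth locus, with the following property. For every algebraically closed field $L\supset k$, the class of $z$ in $\mathrm{CH}_0(\overline X_L)$ is zero if $q$ has an integer zero, and has infinite order otherwise.*

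On affine surfaces, zero-cycles are the obstructions to triviality of vector bundles with trivial determinant [14]. Over a polynomial ring every projective module is free, and a basis can be computed [11]. In general even the existence of a basis cannot be tested.

**0.2. Theorem.** *From $q$ one can also compute a geometrically integral affine surface $X=\operatorname{Spec}R$ over $k$, the ideal $\mathfrak a\subset R$ of a reduced finite set of smooth points, and a projective $R$-module $P$ of rank two, such that the following are equivalent for every field $L\supset k$:*

(a) *$q$ has an integer zero;*

(b) *$P_L$ is stably free;*

(c) *$P_L\oplus R_L$ is free.*

*If $L$ is algebraically closed, they are also equivalent to each of:*

(d) *$P_L$ is free;*

(e) *$\mathfrak a_L$ is generated by two elements.*

Condition (a) is undecidable by the theorem of Davis, Putnam, Robinson and Matiyasevich [12]. Embedding $k$ in $\mathbb C$ by means of any transcendental number, we obtain:

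**0.3. Corollary.** *For complex surfaces, zero-cycles and modules given by equations over $\mathbb Q(t)$, each of the following is undecidable:*

(i) *whether a zero-cycle on a projective surface is rationally equivalent to zero, or is torsion;*

(ii) *whether a finite set of smooth points on an affine surface is a complete intersection;*

(iii) *whether a vector bundle of rank two on an affine surface is trivial, or is stably trivial.*

The surface is part of the input, and we do not claim that it is normal. The problem for smooth or normal varieties is not settled here, nor is the problem over $\overline{\mathbb Q}$.

Our surfaces are obtained by pinching a smooth rational surface $S$ along a singular curve $D$. It is classical that this produces zero-cycles from the cokernel of $K_1(S)\to K_1(D)$ (see [15], [20]), and that nodes and cusps contribute $K_2$ and $\Omega^1$ of the ground field to $K_1(D)$ (see [7] for the cusp). The cokernel is governed by the restriction map $\operatorname{Pic}S\to\operatorname{Pic}D$, a 1-motive of the kind attached to a singular surface by Carlson [2]. Over $\mathbb Q(t)$, relations in the cokernel come from the values of $t$ at which this map acquires a kernel. Mildenhall [13] uses fibers with extra divisors in a similar way. The new step is the construction of a 1-motive whose special values of $t$ encode the integer zeros of $q$, together with one fixed class that vanishes exactly when such a value exists.

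Section 1 constructs the 1-motive and the undecidable linear problem associated with it. Section 2 translates this problem into $K_1$ of a curve. The surfaces and the zero-cycle are built in Section 3, and the theorems are proved in Section 4.

*Notation.* Throughout, $k=\mathbb Q(t)$, $L$ is an extension field of $k$, and $\Omega^1_L=\Omega^1_{L/\mathbb Q}$. A subscript $L$ denotes extension of scalars.

## 1. A 1-motive over $\mathbb Q(t)$

We express the solvability of a Diophantine equation as the solvability of a linear system in $K_2$ and $\Omega^1$.

**1.1.** For an integer $r\ge 0$, put
$$G=\mathbb G_m^{r+1}\times\mathbb G_a,\qquad T(L)=K_2(L)^{r+1}\oplus\Omega^1_L .$$
We write both groups additively, and define a bilinear pairing $G(L)\times L^*\to T(L)$ by
$$\langle (v_0,\dots,v_r;b),f\rangle=(\{v_0,f\},\dots,\{v_r,f\};\ b\,d\log f).$$
A homomorphism $u:\Lambda\to G(k)$ from a lattice $\Lambda$ is a 1-motive [3] with an additive part [8]. It induces
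$$u_L:\Lambda\otimes L^*\to T(L),\qquad \lambda\otimes f\mapsto\langle u(\lambda),f\rangle .$$
We will ask whether the image contains
$$\tau=(0,\dots,0;\ dt).$$

**1.2.** Introducing a new unknown for each product, replace the equation $q=0$ by an equivalent system of equations of degree at most two in $l$ integer unknowns. Put $r=2l$, and substitute $n_i+n_{l+i}$ for the $i$-th unknown. With $n_0=1$, the system becomes
$$\sum_{0\le i\le j\le r}c^{\nu}_{ij}\,n_in_j=0\quad\text{for all }\nu, \tag{1.2.1}$$
where $c^\nu_{ij}\in\mathbb Z$. It has a solution in $\mathbb Z^r$ if and only if $q$ has an integer zero. In that case it has one solution supported in $\{1,\dots,l\}$ and one supported in $\{l+1,\dots,r\}$.

Let $\Lambda_0$ be the lattice of symmetric integer matrices $m=(m_{ij})_{0\le i,j\le r}$ satisfying $\sum_{i\le j}c^\nu_{ij}m_{ij}=0$ for all $\nu$, and put $\Lambda=\Lambda_0\oplus\mathbb Z$. Let $p_1,\dots,p_r$ be distinct primes. Define $u(m,e)=(v_0,\dots,v_r;b)$ by
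$$v_j=t^{m_{0j}}\prod_{i=1}^r p_i^{-m_{ij}},\qquad b=m_{00}(t+t^{-1})-e. \tag{1.2.2}$$

**1.3. Lemma.** *Suppose that $(m,e)\in\Lambda$, that $m_{00}\ne0$, and that $u(m,e)$ specializes to the identity of $G$ at $t=c$ for some $c\in\mathbb C^*$. Then (1.2.1) has an integer solution.*

*Proof.* The hypothesis says that
$$c^{m_{0j}}=\prod_{i=1}^r p_i^{m_{ij}}\quad(0\le j\le r),\qquad c+c^{-1}=e/m_{00}. \tag{1.3.1}$$
Put $n_i=m_{i0}/m_{00}\in\mathbb Q$. The equation for $j=0$ gives $|c|=\prod_{i\ge1} p_i^{n_i}$. Take absolute values in the other equations. Since the primes are multiplicatively independent, we find
$$m_{ij}=n_im_{0j}=m_{00}\,n_in_j .$$
As $m\in\Lambda_0$, the $n_i$ solve (1.2.1).

They are integers if $|c|$ is rational, and this is clear when $c\in\mathbb Q$. Otherwise the last equation in (1.3.1) shows that $c$ is quadratic over $\mathbb Q$ with conjugate $c^{-1}$. Since $c^{m_{00}}$ is rational, it equals $c^{-m_{00}}$, and so $|c|=1$. ∎

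**1.4. Proposition.** (i) *If $q$ has an integer zero, then $\tau\in\operatorname{Im}u_k$.*

(ii) *If $N\tau\in\operatorname{Im}u_L$ for some field $L\supset k$ and some integer $N\ne0$, then $q$ has an integer zero.*

*Proof.* (i) Let $n$ be an integer solution of (1.2.1), and put
$$m=(n_in_j)\in\Lambda_0,\qquad c=\prod_{i\ge1} p_i^{n_i},\qquad M=\prod_{i\ge1} p_i^{|n_i|},\qquad g=1-t/c .$$
Both $Mc$ and $M/c$ are integers, so we can form
$$\eta=(Mm,0)\otimes g+(0,1)\otimes\bigl(g^{Mc+M/c}\,t^{-M/c}\bigr)\in\Lambda\otimes k^*.$$
The $j$-th multiplicative coordinate of $u(m,0)$ is $(t/c)^{n_j}$. Hence the $j$-th component of $u_k(\eta)$ is $Mn_j\{t/c,\,1-t/c\}=0$. We have $d\log g=dt/(t-c)$ and
$$t+t^{-1}-c-c^{-1}=(t-c)\Bigl(1-\frac1{ct}\Bigr).$$
So the last component of $u_k(\eta)$ is
$$M\Bigl(1-\frac1{ct}\Bigr)dt+\frac Mc\,\frac{dt}t=M\,dt .$$
Thus $M\tau\in\operatorname{Im}u_k$. The two solutions with disjoint supports in (1.2) give coprime values of $M$, and (i) follows.

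(ii) Write $N\tau=\sum_i\langle u(\lambda_i),f_i\rangle$ with $f_i\in L^*$. We first reduce to $L=k$. The functors $K_2$ and $\Omega^1$ commute with filtered colimits of rings, so the identity holds over a finitely generated $k$-subalgebra of $L$ containing the $f_i^{\pm1}$. Reducing modulo a maximal ideal, we may assume that $L/k$ is finite. Now apply the transfer on $K_2$ and the trace on $\Omega^1$. For $v\in k^*$ and $b\in k$, they send $\{v,f\}$ to $\{v,\mathrm N_{L/k}f\}$ and $b\,d\log f$ to $b\,d\log \mathrm N_{L/k}f$. After multiplying $N$ by $[L:k]$, we may therefore assume that $f_i\in k^*$.

For $c\in\mathbb C$, put
$$(m(c),e(c))=\sum_i\operatorname{ord}_{t=c}(f_i)\,\lambda_i\in\Lambda .$$
This is zero for all but finitely many $c$. The last component of our identity reads
$$\sum_{c\in\mathbb C}\frac{m_{00}(c)\,(t+t^{-1})-e(c)}{t-c}=N. \tag{1.4.1}$$
Letting $t\to\infty$ gives $\sum_c m_{00}(c)=N$. The coefficient of $t^{-2}$ at $t=0$ gives $m_{00}(0)=0$. So there is some $c\ne0$ with $m_{00}(c)\neq0$.

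Consider $u(m(c),e(c))$ at $t=c$. Its additive coordinate is the residue of the left side of (1.4.1) at $c$, and hence is zero. All the functions $v_j$ in (1.2.2) are units at $c$. So its multiplicative coordinates are the tame symbols at $c$ of the $K_2$-components of $N\tau$, and hence are $1$. Now (1.3) applies. ∎

## 2. $K_1$ of a singular curve

We realize $G$ as the Picard group of an affine curve, and the pairing of (1.1) as a product in its $K$-theory. The computations are of a familiar kind, and we prove them in the form needed later.

**2.1.** We use the nonconnective $K$-theory of [23], and refer to [25] for the classical groups. For a closed subscheme $D\subset Y$, let $K(Y,D)$ be the homotopy fiber of $K(Y)\to K(D)$, with boundary maps
$$\partial:K_{i+1}(D)\to K_i(Y,D).$$
For an ideal $J$ of a ring $A$, we have $K_1(A,J)=GL(J)/E(A,J)$. Over $L$, all these maps are $K_*(L)$-linear. A sign $\pm$ depends only on conventions.

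Let $Z\subset Y$ be closed and disjoint from $D$. Restriction from $Y\setminus Z$ to $D$ gives a morphism of fiber sequences
$$\begin{matrix}
K(Y\text{ on }Z)&\longrightarrow&K(Y)&\longrightarrow&K(Y\setminus Z)\\
\downarrow&&\Vert&&\downarrow\\
K(Y,D)&\longrightarrow&K(Y)&\longrightarrow&K(D).
\end{matrix}\tag{2.1.1}$$
Thus a zero-cycle on the smooth locus of $Y\setminus D$ has a class in $K_0(Y,D)$. If $Y$ is a smooth curve and $h$ is a rational function invertible along $D$, then the class of $\operatorname{div}h$ is $\pm\partial(h|_D)$.

We also use Bloch's computation [1]: for $n\ge2$ there is an isomorphism
$$K_2(L[s]/s^n)\simeq K_2(L)\oplus\bigoplus_{i=1}^{n-1}s^i\,\Omega^1_L, \tag{2.1.2}$$
in which the first summand comes from the constants, and $\{\exp(bs),f\}$ corresponds to $s\,b\,d\log f$ for $b\in L$, $f\in L^*$.

The next lemma is a form of an observation of Tits [24].

**2.2. Lemma.** *Let $A\subset A'$ be commutative rings, and let $J$ be an ideal of $A'$ contained in $A$. Then $E(A',J^2)\subset E(A)$. In particular, the kernel of $K_1(A,J^2)\to K_1(A',J^2)$ maps to zero in $K_1(A)$.*

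*Proof.* The group $E(A',J^2)$ is generated by the matrices $g\,e_{ij}(xy)\,g^{-1}$ with $x,y\in J$, $g\in E_n(A')$, $i,j\le n$, and $n$ arbitrary. Such a matrix is the commutator of
$$g\,e_{i,n+1}(x)\,g^{-1}=\prod_{\mu\le n}e_{\mu,n+1}(g_{\mu i}\,x)
\quad\text{and}\quad
g\,e_{n+1,j}(y)\,g^{-1}=\prod_{\mu\le n}e_{n+1,\mu}\bigl(y\,(g^{-1})_{j\mu}\bigr).$$
Both lie in $E(A)$. ∎

**2.3.** Put $s_j=j+1$ for $0\le j\le r$, and
$$A=\{h\in k[s]\ :\ h'(0)=0,\ \ h(s_j)=h(-s_j)\text{ for all }j\},\qquad C=\operatorname{Spec}A .$$
The curve $C$ has $r+1$ nodes and one ordinary cusp. The conductor of $A\subset k[s]$ is generated by
$$\delta=s^2\prod_j(s^2-s_j^2).$$

For $h\in L[s]$ prime to $\delta$, put
$$\gamma(h)=\Bigl(\frac{h(s_0)}{h(-s_0)},\dots,\frac{h(s_r)}{h(-s_r)};\ \frac{h'(0)}{h(0)}\Bigr)\in G(L).$$
The map $\gamma$ is surjective, takes products to sums, and depends only on $h$ modulo $\delta$.

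The $A_L$-module $L[s]/h$ is supported on the smooth locus, and so has a class $[h]\in K_0(A_L)$. This class also takes products to sums. If $\gamma(h)=0$, then $h\in A_L$ and $L[s]/h=A_L/h$, so $[h]=0$. It follows that $[h]$ depends only on $\gamma(h)$.

**2.4. Proposition.** *For finitely many $h_i\in L[s]$ prime to $\delta$ and $f_i\in L^*$, we have*
$$\sum_i[h_i]\cdot f_i=0\ \text{ in }K_1(A_L)\iff\sum_i\langle\gamma(h_i),f_i\rangle=0\ \text{ in }T(L).$$

*Proof.* Put $J=\delta L[s]$. By (2.1.1), the sum on the left lifts to an element $\omega_n\in K_1(A_L,J^n)$ for $n=1,2$. Its image in $K_1(L[s],J^n)$ is $\pm\partial\kappa_n$, where
$$\kappa_n=\sum_i\{h_i,f_i\}\in K_2(L[s]/J^n).$$

Assume that the left side vanishes. Then $\omega_1$ is the boundary of an element of $K_2(A_L/J)$. So $\kappa_1$ lies in the sum of the images of $K_2(A_L/J)$ and $K_2(L[s])=K_2(L)$, and hence in the image of $K_2(A_L/J)$. Now
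$$L[s]/J=\prod_{j=0}^r(L\times L)\ \times\ L[s]/s^2,$$
and $A_L/J$ is the product of the diagonals in the factors $L\times L$ and the constants in the last factor. Define $\theta:K_2(L[s]/J)\to T(L)$ by taking the difference of the values at $s_j$ and $-s_j$, and by taking the coefficient of $s$ in (2.1.2) on the last factor. Then $\theta$ kills the image of $K_2(A_L/J)$, and $\theta\{h,f\}=\langle\gamma(h),f\rangle$. So the right side vanishes.

Conversely, assume that the right side vanishes, and write $\gamma(h_i)=(v_{i0},\dots,v_{ir};b_i)$. Since $[h_i]$ depends only on $\gamma(h_i)$, we may suppose that
$$h_i\equiv v_{ij}\bmod(s-s_j)^2,\qquad h_i\equiv1\bmod(s+s_j)^2,\qquad h_i\equiv\exp(b_is)\bmod s^4 .$$
The components of $\kappa_2$ at $s_j$, $-s_j$ and $0$ are then given by $\sum_i\{v_{ij},f_i\}$, by $0$, and by $s\sum_ib_i\,d\log f_i$. Thus $\kappa_2=0$, and $\omega_2$ vanishes in $K_1(L[s],J^2)$. By (2.2), its image in $K_1(A_L)$ is zero. ∎

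## 3. Construction of the surfaces

We map $C$ to a smooth surface whose divisor classes restrict to the subgroup $u(\Lambda)$. The image of $C$ has additional singularities, and we pinch the surface in such a way that they do not contribute.

**3.1.** Let $\lambda_1,\dots,\lambda_d$ be a basis of $\Lambda$, and put $\lambda_0=-\sum_{i\ge1}\lambda_i$. Consider the Danielewski surface
$$S=\operatorname{Spec}B,\qquad B=k[x,y,w]\Big/\Bigl(xw-\prod_{i=0}^d(y-i)\Bigr).$$
It is smooth, geometrically integral and rational. The divisor of $x$ is the disjoint union of the affine lines $E_i=\{x=0,\ y=i\}$, each with multiplicity one. Its complement is $\mathbb G_m\times\mathbb A^1$.

Localization and homotopy invariance give an exact sequence
$$\bigoplus_{i=0}^d L^*\longrightarrow K_1(B_L)\longrightarrow L^*\times x^{\mathbb Z}\longrightarrow\mathbb Z^{d+1},$$
in which $x$ maps to $\pm(1,\dots,1)$. Therefore
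$$K_1(B_L)\text{ is generated by }L^*\text{ and the classes }[\mathcal O_{E_i}]\cdot f,\quad f\in L^*. \tag{3.1.1}$$

**3.2. Lemma.** *There are a $k$-algebra homomorphism $\varphi:B\to A$ and polynomials $h_0,\dots,h_d\in k[s]$ prime to $\delta$, such that:*

(i) *$\gamma(h_i)=u(\lambda_i)$, and $[\mathcal O_{E_i}]$ pulls back to $[h_i]\in K_0(A)$;*

(ii) *$\varphi(B)$ contains an ideal $aA$, where $a\in A$ is nonconstant and prime to $\delta$.*

*Proof.* By the Chinese remainder theorem, choose pairwise coprime $h_1,\dots,h_d$ with $\gamma(h_i)=u(\lambda_i)$. Then choose $h_0$ prime to these, such that
$$\bar x:=h_0h_1\cdots h_d\equiv1+\delta\pmod{\delta^2}.$$
Then $\bar x\in A$ is nonconstant, and $\gamma(h_0)=u(\lambda_0)$.

At each singular point of $C$, the maximal ideal $\mathfrak m$ has two generators, and $\bar x-1$ lies in $\mathfrak m\setminus\mathfrak m^2$. So every local factor of the finite algebra $A/(\bar x-1)$ has a principal maximal ideal. Over $\bar k$, this algebra is a product of truncated polynomial rings, and is generated by one element. Being a generator is a Zariski open condition and $k$ is infinite, so there is a generator over $k$.

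Since $\bar x$ is prime to $\delta$, we have $A/\bar x=\prod_ik[s]/h_i$. We can therefore choose $\bar y\in A$ which generates $A/(\bar x-1)$ and satisfies $\bar y\equiv i\pmod{h_i}$ for all $i$. Then $\prod_i(\bar y-i)=\bar x\bar w$ for some $\bar w\in A$. Let $\varphi$ send $x,y,w$ to $\bar x,\bar y,\bar w$. The ideal $(\bar x,\bar y-i)$ of $k[s]$ is generated by $h_i$, which gives (i).

The quotient $A/\varphi(B)$ is a finite $k[\bar x]$-module. By the choice of $\bar y$, multiplication by $\bar x-1$ is surjective on it. By Nakayama's lemma it is killed by some $a\in 1+(\bar x-1)k[\bar x]$, which we may take nonconstant. As $\delta$ divides $\bar x-1$, this gives (ii). ∎

**3.3.** Put $J=aA$. Choose a nonconstant $\xi\in k[s]$ with
$$\xi\equiv0\pmod\delta,\qquad \xi\equiv s\pmod{a^2}.$$
Then $\xi\in A$, and $k[\xi]\to A/J^2=k[s]/a^2$ is surjective. Define
$$A_1=\varphi(B),\qquad A_2=A_1\cap k[\xi].$$
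The ring $A_2$ contains the nonzero ideal $J\cap k[\xi]$ of $k[\xi]$, so it has finite codimension in $k[\xi]$. Hence it is a finitely generated $k$-algebra with normalization $k[\xi]$, and $A_1\subset k[s]$ is finite over it. We obtain a closed curve $D\subset S$ and a finite morphism
$$\pi:D=\operatorname{Spec}A_1\longrightarrow D'=\operatorname{Spec}A_2 .$$

**3.4. Lemma.** *The kernel of $K_1(A_1)\to K_1(A)$ is contained in the image of $SK_1(A_2)$.*

*Proof.* An element of the kernel has determinant one. Represent it by $g\in SL(A_1)$. The ring $A_1/J^2$ is artinian, so $g$ is elementary modulo $J^2$. Lifting elementary matrices, we may assume that $g\equiv1\pmod{J^2}$.

Since $g$ is trivial in $K_1(A)$, its class in $K_1(A,J^2)$ is $\partial\kappa$ for some $\kappa\in K_2(A/J^2)$. Put $J'=J^2\cap k[\xi]$, so that $k[\xi]/J'=A/J^2$. Let $g'\in GL(J')$ represent the boundary of $\kappa$ in $K_1(k[\xi],J')$. Then $g'$ is trivial in $K_1(k[\xi])$, so it has determinant one. Its entries lie in $k+J'\subset A_2$.

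By naturality of $\partial$, we have $g\,g'^{-1}\in E(A,J^2)$. This group is contained in $E(A_1)$ by (2.2), so $g$ and $g'$ have the same class in $K_1(A_1)$. ∎

**3.5.** *Pinching.* Put
$$R=\varphi^{-1}(A_2)\subset B,\qquad X=\operatorname{Spec}R .$$
The ring $R$ contains the nonzero ideal $\operatorname{Ker}\varphi$ of $B$, and $A_1$ is finite over $A_2$. So $B$ is finite and birational over $R$, and $R$ is finitely generated by the Artin–Tate lemma. It is geometrically integral because $R_L\subset B_L$.

The normalizations of $D$ and $D'$ are affine lines. Let
$$\overline D=D\cup\{\infty\},\qquad \overline D{}'=D'\cup\{\infty'\}$$
be their completions by one smooth $k$-point. Then $\pi$ extends to a finite morphism $\overline D\to\overline D{}'$.

Start from a projective closure of $S$ and blow up centers in the boundary. This gives a smooth projective surface $\overline S\supset S$ in which the closure of $D$ is $\overline D$. After one more blow-up at $\infty$, we may assume that
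$$\mathcal O_{\overline D}(\infty)\text{ extends to a line bundle on }\overline S. \tag{3.5.1}$$
By its construction, $\overline S$ has an ample divisor $H$ supported on the boundary.

Let $\overline X$ be the pushout of $\overline S\supset\overline D\to\overline D{}'$. By [5, §5] it is a proper $k$-scheme containing $\overline D{}'$ as a closed subscheme. The morphism $\overline S\to\overline X$ is finite, is an isomorphism outside $\overline D{}'$, and identifies the ideal sheaves of $\overline D$ and $\overline D{}'$. The surface $X$ is open in $\overline X$.

The divisors $H|_{\overline D}$ and $\pi^*\infty'$ are both positive multiples of $\infty$. So a positive power of $\mathcal O(H)$ can be patched with a line bundle on $\overline D{}'$ to give a line bundle on $\overline X$ [5, §2]. This bundle is ample, since its pull-back by a finite surjection is ample. Thus $\overline X$ is projective.

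**3.6.** *The zero-cycle.* Choose a squarefree $h\in k[s]$, prime to $a\delta$, with $\gamma(h)=(1,\dots,1;\,t)$. The congruence conditions can be met by the Chinese remainder theorem, and adding a general constant multiple of $a\delta$ makes $h$ squarefree. We have
$$\langle\gamma(h),t\rangle=\tau. \tag{3.6.1}$$
The morphism $C\to D$ is an isomorphism where $a\ne0$. So the zeros of $h$ form a reduced finite subscheme $V$ of the smooth locus of $D$. Put
$$\zeta=[\mathcal O_V]\cdot t\in K_1(\overline D).$$
Its pull-back to $C$ is $[h]\cdot t$.

By Bertini's theorem there is a smooth curve $\Gamma\subset\overline S$, not contained in the boundary, which contains $V$, avoids $\infty$ and the singular points of $D$, and meets $D$ transversally. Choose a regular function $F$ on the affine curve $\Gamma\cap S$ which equals $t$ on $V$ and $1$ on the rest of $\Gamma\cap D$. After adding a general linear combination of generators of the ideal of $\Gamma\cap D$, we may assume that $F$ has simple zeros on $\Gamma\cap S$. Define
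$$z=\operatorname{div}_\Gamma F .$$
This is a zero-cycle of degree zero on the smooth surface $\overline S\setminus\overline D=\overline X\setminus\overline D{}'$. Its restriction to $X$ is effective and reduced. Let $\mathfrak a\subset R$ be the ideal of this restriction.

Push the unit $F$ forward from $\Gamma\setminus|z|$ to $K_1(\overline S\setminus|z|)$. The boundary of the resulting class in $K_0(\overline S\text{ on }|z|)$ is $\pm[z]$. Its restriction to $\overline D$ is $\zeta$, by base change for the transversal intersection $\Gamma\cap\overline D$. Hence (2.1.1) gives
$$[z]=\pm\partial\zeta\quad\text{in }K_0(\overline S,\overline D). \tag{3.6.2}$$

*Remark.* All these objects can be computed from $q$. The lattice $\Lambda$ is given by linear equations. The objects $h_i,\bar y,a,\xi,h,\Gamma,F$ are subject to decidable conditions over $\mathbb Q(t)$, and we have shown that they exist, so they can be found by search. The remaining steps are resolution of a surface, pinching along a finite morphism, and embedding by a power of a given ample bundle. These are effective by elimination theory. No step requires knowing whether $q$ has a zero.

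## 4. Vanishing of the zero-cycle

We determine when the class of $z$ vanishes in $K_0$, and deduce (0.1–3).

**4.1. Lemma.** *The homomorphisms*
$$K_0(\overline X,\overline D{}')\to K_0(\overline S,\overline D),\qquad K_0(X_L,D'_L)\to K_0(S_L,D_L)$$
*are injective.*

*Proof.* Let $R'\subset B'$ be commutative rings with a common ideal $I$. The homotopy fiber of $K(R',I)\to K(B',I)$ has no homotopy in degrees $\le0$, by classical excision [25]. Its first homotopy group is
$$I/I^2\otimes_{B'/I}\Omega^1_{(B'/I)/(R'/I)}$$
by the theorem of Geller and Weibel [6]. The first of these facts gives the affine assertion.

For the projective assertion, form these homotopy fibers over all open subsets of $\overline X$. The resulting presheaf $\Phi$ satisfies Zariski descent [23]. Its homotopy sheaves $\pi_i\Phi$ are supported on the curve $\overline D{}'$, and vanish for $i\le0$. The sheaf $\pi_1\Phi$ has finite support, because $\overline D\to\overline D{}'$ is generically étale. Therefore $H^i(\overline X,\pi_i\Phi)=0$ for all $i$. The descent spectral sequence gives $\pi_0\Phi(\overline X)=0$, and this implies injectivity. ∎

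**4.2. Theorem.** (i) *If $q$ has an integer zero, then $[z]=0$ in $K_0(\overline X)$.*

(ii) *If the restriction of $[z]$ to $K_0(X_L)$ is torsion for some field $L\supset k$, then $q$ has an integer zero.*

*Proof.* (i) By (1.4), we can write $\tau=\sum_{i=1}^d\langle u(\lambda_i),f_i\rangle$ with $f_i\in k^*$. Let $\overline E_i$ be the closure of $E_i$, and put
$$\alpha=\sum_{i=1}^d[\mathcal O_{\overline E_i}]\cdot f_i\in K_1(\overline S).$$
The pull-back of $\zeta-\alpha|_{\overline D}$ to $C$ is $[h]\cdot t-\sum_i[h_i]\cdot f_i$. It vanishes by (2.4), (3.2) and (3.6.1). By (3.4), the restriction of $\zeta-\alpha|_{\overline D}$ to $D$ therefore comes from an element of $SK_1(A_2)$.

That element is trivial at the generic point of $D'$, so its residue at the smooth point $\infty'$ is zero. It thus extends to some $\beta\in K_1(\overline D{}')$. The localization sequence at $\infty$ now gives
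$$\zeta-\alpha|_{\overline D}-\pi^*\beta=[\mathcal O_\infty]\cdot f\qquad\text{for some }f\in k^* .$$
By (3.5.1), the right side comes from $K_1(\overline S)$. Hence $\partial\zeta=\partial\pi^*\beta$ in $K_0(\overline S,\overline D)$. By (3.6.2) and (4.1), we get $[z]=\pm\partial\beta$ in $K_0(\overline X,\overline D{}')$. This class maps to zero in $K_0(\overline X)$.

(ii) Suppose that $N[z]=0$ in $K_0(X_L)$ with $N\ne0$. Then the class $N[z]\in K_0(X_L,D'_L)$ is the boundary of an element of $K_1(D'_L)$. Pulling back to $S_L$ and using (3.6.2), we find
$$N\zeta|_{D_L}\in\operatorname{Im}K_1(B_L)+\operatorname{Im}K_1(A_{2,L}).$$
Now pull back to $C_L$. The map $K_1(A_{2,L})\to K_1(A_L)$ factors through $K_1(L[\xi])=L^*$. So (3.1.1) and (3.2) give
$$N\,[h]\cdot t=\epsilon+\sum_{i=0}^d[h_i]\cdot f_i\quad\text{in }K_1(A_L),$$
where $f_i\in L^*$, and $\epsilon$ is the class of a constant in $L^*$. All terms other than $\epsilon$ vanish at the generic point of $C_L$, so that constant is $1$. By (2.4) and (3.6.1),
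$$N\tau=\sum_{i=0}^d\langle u(\lambda_i),f_i\rangle .$$
The assertion follows from (1.4). ∎

**4.3.** *Proof of* (0.1–3). Levine [9] proved that the cycle map $\mathrm{CH}_0(Y)\to K_0(Y)$ is injective for every reduced quasi-projective surface $Y$ over an algebraically closed field. If $q$ has an integer zero, this and (4.2)(i) give $z=0$ in $\mathrm{CH}_0(\overline X_L)$. If $z$ is torsion in $\mathrm{CH}_0(\overline X_L)$, then it is torsion in $K_0(X_L)$, and $q$ has an integer zero by (4.2)(ii). This proves (0.1).

At each point of its support, $\mathfrak a$ is generated by a regular sequence of length two. So $\operatorname{Ext}^1_R(\mathfrak a,R)\simeq R/\mathfrak a$. By Serre's construction [18], a generator of this module defines an extension
$$0\to R\to P\to\mathfrak a\to0$$
with $P$ projective of rank two. A presentation of $P$ can be computed from a free resolution of $\mathfrak a$. In $K_0(R)$ we have
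$$[R/\mathfrak a]=2[R]-[P], \tag{4.3.1}$$
and the left side is the restriction of $[z]$. Thus (4.2) shows that (a) and (b) in (0.2) are equivalent.

By Bass's cancellation theorem [25, I.2.3], a stably free module of rank three over a two-dimensional noetherian ring is free. This gives the equivalence of (b) and (c).

Let $L$ be algebraically closed. By Suslin's cancellation theorem [22] (see also [14]), a stably free module of rank two over a two-dimensional finitely generated $L$-algebra is free. So (b) implies (d). Since $P_L$ surjects onto $\mathfrak a_L$, condition (d) implies (e). If $\mathfrak a_L$ has two generators, their Koszul complex resolves $R_L/\mathfrak a_L$, because they form a regular sequence at each point of the support. Then $[R_L/\mathfrak a_L]=0$, and (4.3.1) gives (b). This proves (0.2).

Finally, by the Remark after (3.6), an algorithm for any of the problems in (0.3) would decide whether $q$ has an integer zero. No such algorithm exists [12]. ∎
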